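\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbf Z}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\vep}{\varepsilon}
\newcommand{\cid}{\stackrel{d}{\to}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\off}{off}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Heavy-tailed sample covariance matrices]{The largest eigenvalues of heavy-tailed sample covariance matrices: all tail indices and all growth rates}
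\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the sample covariance matrix of a $p\times n$ array of iid random variables, assuming only that $p\le n$ and $p\to\infty$. Heiny and Mikosch showed that its eigenvalues are close to its diagonal entries when the tail index is smaller than $4$ and $p$ varies regularly with $n$. We find the first-order behavior of the largest eigenvalues for every tail index and every growth rate. The diagonal approximation breaks down when $x^4\P(|Z|>x)\to c<\infty$. In that case each entry with $Z^2>\sqrt{np}$ creates one outlier, and the eigenvalues below the outliers have Tracy--Widom fluctuations. The distribution function of the normalized largest eigenvalue tends to $e^{-c}F_1$, where $F_1$ is the Tracy--Widom law. This requires a truncated fourth moment to be $o(p^{1/3})$, a condition that we show to be necessary for $c=0$. In particular, four finite moments give the Tracy--Widom limit at every growth rate.
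\end{abstract}
\maketitle

\section{Introduction}

Principal component analysis rests on the largest eigenvalues of a sample covariance matrix. In practice the dimension and the sample size may be of very different magnitude, and the data may have few moments. We ask how the largest eigenvalues depend on the tail of the data and on the growth of the dimension when neither is restricted.

Let $\Z=(Z_{it})$ be a $p\times n$ matrix of real iid entries with generic element $Z$, where $p=p_n\le n$ and $p\to\infty$. We denote the eigenvalues of $\Z\Z'$ by $\la_{(1)}\ge\dots\ge\la_{(p)}$, its ordered diagonal entries by $D_{(1)}\ge\dots\ge D_{(p)}$, and the ordered squared entries of $\Z$ by $Z_{(1)}^2\ge Z_{(2)}^2\ge\cdots$.

\subsection{The light-tailed case}
Suppose $\E Z=0$ and $\E Z^2=1$, and put
\[
\mu_{np}=(\sqrt n+\sqrt p)^2,\qquad \sigma_{np}=(\sqrt n+\sqrt p)(n^{-1/2}+p^{-1/2})^{1/3}.
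\]
For Gaussian entries,
\begin{equation}\label{eq:TW}
\P(\la_{(1)}\le\mu_{np}+s\,\sigma_{np})\to F_1(s),\qquad s\in\mathbb R,
\end{equation}
where $F_1$ is the Tracy--Widom law. This is due to Johnstone \cite{Joh} for proportional growth and to El Karoui \cite{ElK} in general; see also \cite{RRV}. For $p/n\to0$, universality of \eqref{eq:TW} was proved by P\'ech\'e \cite{Pec} for symmetric sub-Gaussian entries, and by Bloemendal et al.\ \cite{BKYY} when $\log p\asymp\log n$ and many moments are finite. Under four moments, Chen and Pan \cite{CP} obtained the first-order limit.

To our knowledge, the optimal tail condition was known only for proportional growth. There Ding and Yang \cite{DY}, following Lee and Yin \cite{LY} on Wigner matrices, showed that \eqref{eq:TW} is equivalent to $x^4\P(|Z|>x)\to0$.

\subsection{The heavy-tailed case}
Now let $|Z|$ be regularly varying with index $\alpha>0$, and choose $(a_k)$ with $k\,\P(|Z|>a_k)\to1$. For $\alpha<4$ and proportional growth, Soshnikov \cite{Sos} and Auffinger et al.\ \cite{ABP} found Poisson limits for the largest eigenvalues. Heiny and Mikosch \cite[Theorem 3.1]{HM} allowed $p=n^\beta\ell(n)$ with $\ell$ slowly varying. For $\alpha<4$ and $\beta\in[0,1]$ they proved
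\begin{equation}\label{eq:HM}
a_{np}^{-2}\max_{i\le p}|\la_{(i)}-D_{(i)}|\stackrel{\P}{\to}0,
\end{equation}
and they showed that $D_{(i)}$ may be replaced by $Z_{(i)}^2$ if $\beta>(\alpha/2-1)_+$.

Biroli et al.\ \cite{BBP} predicted a deformed Fr\'echet law in the boundary case $x^4\P(|Z|>x)\to c\in(0,\infty)$. It was proved by Diaconu \cite{Dia} for Wigner matrices, and by Han \cite{Han} for $\la_{(1)}$ under proportional growth. This law has an atom at the edge of the bulk, and these results do not describe the fluctuations inside the atom.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Theorem~\ref{thm:A} extends the theorem of Heiny and Mikosch to all $\alpha>0$ and all growth rates. Theorem~\ref{thm:B} describes outliers and edge fluctuations jointly. Its statement on the edge appears to be new for $c>0$ even when $p=n$. Corollary~\ref{cor:TW} gives exact criteria for \eqref{eq:TW}. Sections~\ref{sec:diag}--\ref{sec:rest} contain the proofs, and the appendix states the results we quote.

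Several ideas are borrowed. Separating large from small entries goes back to \cite{Sos,ABP}. Conditioning on the large entries and treating them as a low-rank perturbation is done in \cite{LY,DY,Han}. The linearized resolvent and the interpolation between two laws are as in Knowles and Yin \cite{KY}. Smooth cutoffs in Lindeberg's method are used by Tao and Vu \cite{TV}, and smoothed maxima by Chatterjee \cite{Cha}. In Proposition~\ref{prop:comp} we place such a cutoff on the resolvent entries. All derivative bounds then become deterministic, and no local law is needed for the heavy-tailed matrix.

\section{Preliminaries}\label{sec:prelim}

\subsection{Growth rates for $p$}
We assume only $p\le n$ and $p\to\infty$. The case $p>n$ follows by transposing $\Z$. In proofs we pass to subsequences freely, so we may always assume one of
\[
\text{(P)}\quad n\le p^{C_0}\text{ for a constant }C_0,\qquad\qquad \text{(S)}\quad p=n^{o(1)}.
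\]

\subsection{Notation}
We write $N=np$, $\phi=p/n$, $D_i=\sum_tZ_{it}^2$ and
\[
d_i=\frac{D_i-n}{\sqrt N},\qquad \theta_k=\frac{Z_{(k)}^2}{\sqrt N},\qquad \kappa_n=\E[Z^4;|Z|\le N^{1/4}],\qquad
f(x)=\begin{cases}x+1/x,&x\ge1,\\2,&x<1.\end{cases}
\]
The $d_i$ in decreasing order are $d_{(k)}$. For a matrix $A$, $\|A\|$ and $\|A\|_F$ are the spectral and Frobenius norms, and $\off(A)=A-\diag(A)$. The letter $C$ denotes constants, and ``whp'' means with probability tending to one.

A GOE matrix $W$ is $p\times p$, with variance $1/p$ off the diagonal and $2/p$ on it. We let $\xi_1>\xi_2>\cdots$ be the joint limits in law of $p^{2/3}(\la_{(j)}(W)-2)$. Their laws are continuous, $\xi_j\to-\infty$, and $\xi_1$ has law $F_1$. Independently of $(\xi_j)$, let $\Gamma_1<\Gamma_2<\cdots$ be a unit rate Poisson process.

\subsection{The critical tail condition}
For $c\in[0,\infty)$ we say that $(\mathrm T_c)$ holds if $\E Z=0$, $\E Z^2=1$, and one of the following is true:
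\begin{itemize}
\item $x^4\P(|Z|>x)\to c$ as $x\to\infty$;
\item $|Z|$ is regularly varying with index $4$ and $N\P(Z^2>\sqrt N)\to c$.
\end{itemize}
Potter's bounds and Karamata's theorem \cite{BGT} then give
\begin{equation}\label{eq:tail1}
N\P(Z^2>x\sqrt N)\to cx^{-2}\quad(x>0),\qquad \P(|Z|>y)\le y^{-4+o(1)}\quad(y\to\infty),
\end{equation}
and, uniformly for $y=\delta N^{1/4}$ with $1/\log N\le\delta\le1$,
\begin{equation}\label{eq:tail2}
N\P(|Z|>y)\le C\delta^{-5},\qquad \sqrt N\,\E[Z^2;|Z|>y]\le C\delta^{-3},\qquad \E[Z^8;|Z|\le y]\le C\delta^3N.
\end{equation}
In particular $\E|Z|^3<\infty$, $\kappa_n\le N^{o(1)}$ and $(\theta_j)\cid(\sqrt{c/\Gamma_j})$.

\section{Main results}\label{sec:main}

\subsection{Basic approximations}

\begin{theorem}\label{thm:A}
Let $|Z|$ be regularly varying with index $\alpha>0$. Assume $\E Z=0$ if $\alpha\ge2$, and $\E Z^2=1$ if $\alpha>2$. Let $p\le n$ and $p\to\infty$.
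\begin{enumerate}
\item There is $\gamma>0$ such that
\[
\max_{i\le p}|\la_{(i)}-D_{(i)}|\le\|\off(\Z\Z')\|=O_\P\big(\sqrt N+N^{1/4}a_N+N^{-\gamma}a_N^2\big).
\]
Hence \eqref{eq:HM} holds whenever $a_N^4/N\to\infty$.
\item If $\alpha>2$, then for every fixed $k\ge1$,
\[
\la_{(k)}-n=(1+o_\P(1))\big(p+\sqrt N\,f(d_{(k)})\big).
\]
\item Suppose that $\alpha<4$, or that $\alpha=4$, $a_N^4/N\to\infty$ and {\rm(P)} holds. Then
\[
a_N^{-2}\max_{i\le p}\big|\la_{(i)}-n\,\E[Z^2;|Z|\le a_N]-Z_{(i)}^2\big|\stackrel{\P}{\to}0.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $\alpha<4$, part (1) removes the growth condition from \eqref{eq:HM} and adds a polynomial rate. Part (3) removes the restriction $\beta>(\alpha/2-1)_+$, under which the centering is negligible. The main gain is part (2). It has no restriction on $\alpha>2$ or on $p$, and it reduces to $\la_{(k)}-n\sim D_{(k)}-n$ when $d_{(k)}\to\infty$.
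\end{remark}

\subsection{Outliers and edge fluctuations}
Let $K_n=\#\{(i,t):Z_{it}^2>\sqrt N\}$.

\begin{theorem}\label{thm:B}
Assume $(\mathrm T_c)$ for some $c\in[0,\infty)$, $p\le n$ and $p\to\infty$.
\begin{enumerate}
\item Suppose $\kappa_n=o(p^{1/3})$. Then for every fixed $k\ge1$,
\begin{equation}\label{eq:out}
\la_{(k)}=n+p+\sqrt N\,\big(f(\theta_k)+o_\P(1)\big),
\end{equation}
and
\begin{equation}\label{eq:joint}
\Big((\theta_j)_{j\le k},\,K_n,\,\Big(\frac{\la_{(K_n+j)}-\mu_{np}}{\sigma_{np}}\Big)_{j\le k}\Big)\cid
\Big(\big(\sqrt{c/\Gamma_j}\big)_{j\le k},\,\#\{j:\Gamma_j<c\},\,(\xi_j)_{j\le k}\Big).
\end{equation}
In particular,
\[
\P(\la_{(1)}\le\mu_{np}+s\,\sigma_{np})\to e^{-c}F_1(s),\qquad s\in\mathbb R.
\]
\item Suppose $\kappa_n\ge c_1p^{1/3}$ for some $c_1>0$. Then
\[
\limsup_{n\to\infty}\P(\la_{(1)}\le\mu_{np}+s\,\sigma_{np})\le F_1(s-c_1/6),\qquad s\in\mathbb R.
\]
\end{enumerate}
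\end{theorem}

\begin{remark}
The condition $\kappa_n=o(p^{1/3})$ is automatic under (P), and also when $\E Z^4<\infty$. If $x^4\P(|Z|>x)\to c>0$, then $\kappa_n\sim c\log N$, and the condition reads $p/(\log n)^3\to\infty$. The same exponent $1/3$ appears in the edge universality of sparse matrices \cite{EKYY}.
\end{remark}

\begin{remark}
In the setting of Theorem~\ref{thm:B}(1), \eqref{eq:out} and Lemma~\ref{lem:rows} give
\[
\la_{(1)}-D_{(1)}=p+\sqrt N\big(f(\theta_1)-\theta_1+o_\P(1)\big),
\]
which is of exact order $\sqrt N$. So for regularly varying entries under (P), \emph{relation \eqref{eq:HM} holds if and only if $a_N^4/N\to\infty$}.
\end{remark}

\subsection{The Tracy--Widom limit}

\begin{corollary}\label{cor:TW}
Let $\E Z=0$, $\E Z^2=1$, $p\le n$ and $p\to\infty$.
\begin{enumerate}
\item If $\E Z^4<\infty$, then \eqref{eq:TW} holds.
\item If $x^4\P(|Z|>x)\to0$, then \eqref{eq:TW} holds if and only if $\kappa_n=o(p^{1/3})$.
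\item If $p=n^\beta\ell(n)$ with $\beta\in(0,1]$ and $\ell$ slowly varying, then \eqref{eq:TW} holds if and only if $x^4\P(|Z|>x)\to0$.
\end{enumerate}
\end{corollary}

Thus the Ding--Yang criterion extends to all polynomial growth rates, but not to all growth rates. For example, \eqref{eq:TW} fails if $\P(|Z|>x)\sim x^{-4}/\log\log x$ and $p\sim\log n$.

\begin{remark}
Under $(\mathrm T_c)$ with $\kappa_n\ge c_1p^{1/3}$, we do not identify the law of the fluctuations. This case requires $\E Z^4=\infty$ and (S). For regularly varying entries, Theorem~\ref{thm:A}(2) still gives the first order there. We also do not claim that the rate in Theorem~\ref{thm:A}(1) is optimal for $\alpha<4$.
\end{remark}

\section{Proof of Theorem \ref{thm:A}, parts (1) and (3)}\label{sec:diag}

\subsection{The off-diagonal part}

\begin{lemma}\label{lem:SA}
Let $S$ be a $p\times n$ matrix with independent centered entries that are bounded by $b$ and have variances at most $s^2$. Let $A$ be a deterministic $n\times q$ matrix whose rows have Euclidean norm at most $\rho$. Then
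\[
\E\|SA\|\le Cs\big(\sqrt{p+\log q}\,\|A\|+\|A\|_F\big)+Cb\rho\log^2(p+q).
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:BvH} to the summands $S_{it}e_ie_t'A$. Here $R\le b\rho$ and $\sigma_*\le s\|A\|$. Both $\sigma$ and, by Chevet's inequality, the expected norm of the Gaussian model are at most $s(\sqrt p\|A\|+\|A\|_F)$. Finally, $R^{1/3}\sigma^{2/3}\log^{2/3}d\le\sigma+R\log^2d$.
\end{proof}

\begin{proof}[Proof of part (1)]
The inequality is Weyl's. Take $\gamma>0$ small, with $\alpha\gamma<1/8$, and put $b=a_NN^{-\gamma}$. Then $q:=\P(|Z|>b)=N^{-1+\alpha\gamma+o(1)}$. Let $\bar m$ and $s^2$ be the mean and variance of $Z$ given $|Z|\le b$. Write $\Z=B+S+M$, where
\[
B_{it}=Z_{it}1_{\{|Z_{it}|>b\}},\qquad S_{it}=(Z_{it}-\bar m)1_{\{|Z_{it}|\le b\}},\qquad M_{it}=\bar m1_{\{|Z_{it}|\le b\}}.
\]
Given $B$, the entries of $S$ are independent, centered and bounded by $2b$. Karamata's theorem gives $s\le C$ for $\alpha>2$, and $s^2\le a_N^2N^{-1+o(1)}$ for $\alpha\le2$.

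\emph{The large entries.} Since $np^2q^2\le N^{3/2}q^2\to0$, whp no column of $B$ has two nonzero entries. Then $BB'$ is diagonal. We also have $\max|B_{it}|=O_\P(a_N)$ and $\|B\|_F=O_\P(a_NN^{\alpha\gamma})$.

If $p\ge N^{1/4}$, then $pn^2q^2\to0$. So whp no row of $B$ has two nonzero entries either, and $\|B\|=O_\P(a_N)$. If $p<N^{1/4}$, we use $\|B\|\le\|B\|_F$. In both cases $\sqrt p\,\|B\|=O_\P(N^{1/4}a_N)$. Lemma~\ref{lem:SA}, applied conditionally on $B$ with $\|B\|_F\le\sqrt p\|B\|$, yields
\[
\|SB'\|=O_\P(sN^{1/4}a_N+b\,a_N\log^2n).
\]

\emph{The small entries.} All expectations here are conditional on $B$. Lemma~\ref{lem:SA} with $A=I$ gives $\E\|S\|\le C(s\sqrt n+b\log^2n)$. By Bernstein's inequality, the largest column norm of $S$ has expectation at most $C(s\sqrt p+b\sqrt{\log n})$.

The matrix $\off(SS')$ is four times the average of $PSS'(I-P)$ over all coordinate projections $P$. For each $P$, the factors $PS$ and $S'(I-P)$ are independent. So Lemma~\ref{lem:SA} gives
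\[
\E\|\off(SS')\|\le C\big(s^2\sqrt N+sb\sqrt p\log^2n+b^2\log^3n\big).
\]

\emph{The mean.} We have $|\bar m|\le Cbq$ for $\alpha\ge2$, and $|\bar m|\le N^{o(1)}(1+bq)$ for $\alpha<2$. Hence $\|M\|\le\sqrt N|\bar m|\le a_NN^{-\gamma_1}$, where $\gamma_1>0$ does not depend on the small number $\gamma$. For $\alpha>2$ we also have $\sqrt n\,\|M\|\le Ca_NN^{\alpha\gamma}$. For $\alpha\le2$ we have $s\sqrt n\le a_NN^{o(1)}$. Thus, for small $\gamma$,
\[
\|M\|(\|M\|+\|S\|+\|B\|)=O_\P(N^{1/4}a_N+N^{-\gamma}a_N^2).
\]

Add the three bounds, using $\|\off(A)\|\le2\|A\|$. For $\alpha\le2$, note that $s^2\sqrt N+sN^{1/4}a_N\le a_N^2N^{-1/4+o(1)}$. This proves the claim with $\gamma/2$ in place of $\gamma$.
\end{proof}

\subsection{The diagonal}

\begin{lemma}\label{lem:rows}
Let $u=u_n$ satisfy $N\P(Z^2>xu)=O(1)$ for each $x>0$, and $n\E[Z^4;Z^2\le u]\le u^2p^{-1/2}$. Then
\[
\max_{i\le p}\big|D_{(i)}-n\,\E[Z^2;Z^2\le u]-Z_{(i)}^2\big|=o_\P(u).
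\]
\end{lemma}

\begin{proof}
Fix $x\in(0,1)$. The probability that some row has two squared entries above $xu$ is $O(1/p)$. By Bennett's inequality, $\sum_tZ_{it}^21_{\{Z_{it}^2\le xu\}}$ differs from its mean by more than $3xu$ with probability at most $2(e\,p^{-1/2}/(3x^2))^3=o(1/p)$. This mean is $n\E[Z^2;Z^2\le u]+O(u/p)$. So whp the maximum in the lemma is at most $5xu$.
\end{proof}

Under the assumptions of Theorem~\ref{thm:A}(3), Karamata's theorem gives
\[
n\E[Z^4;|Z|\le a_N]\le a_N^4p^{-1+o(1)}.
\]
Part (3) therefore follows from part (1) and Lemma~\ref{lem:rows} with $u=a_N^2$.

We record two lower bounds for later use.

\begin{lemma}\label{lem:jump}
Let $\E Z^2=1$ and $c_0=1/280$. If $n\P(Z^2>u)\le c_0$ and $n\E(Z^2-u)_+\le u/4$, then
\[
\P(D_1\ge n-1+u/2)\ge c_0\,n\P(Z^2>u).
\]
\end{lemma}

\begin{proof}
Let $S$ be the centered sum of $n-1$ copies of $Z^2\wedge u$, and let $v$ be its variance. If $v\le u^2/32$, then $\P(S\ge-u/4)\ge1/2$. Otherwise $\E S^4\le35v^2$, and $\P(S>0)\ge v^2/(4\E S^4)\ge2c_0$.

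Consider the event that $Z_{1t}^2>u$, that the other squared entries of row $1$ are at most $u$, and that their sum, centered as in $S$, is at least $-u/4$. These $n$ events are disjoint. Each has probability at least $c_0\P(Z^2>u)$ and implies $D_1\ge n-1+u/2$.
\end{proof}

\begin{lemma}\label{lem:clt}
Assume $(\mathrm T_c)$. If $\kappa_n=o(p)$, then $d_1\to0$ in probability. If $\liminf\kappa_n/p>0$, then $d_{(k)}\to\infty$ in probability for every fixed $k$.
\end{lemma}

\begin{proof}
By \eqref{eq:tail2}, truncating the entries at $N^{1/4}$ changes a given row with probability $O(1/p)$, and it changes $\E d_1$ by $O(1/p)$. After truncation, $d_1$ has variance $(\kappa_n-O(1))/p$. This proves the first claim.

In the second case $\kappa_n\to\infty$, and for every $x>0$,
\[
\E[Z^4;x\sqrt{n\kappa_n}<Z^2\le\sqrt N]\le N\P(Z^2>x\sqrt{n\kappa_n})=O(1).
\]
So Lindeberg's condition holds, and $d_1\sqrt{p/\kappa_n}$ is asymptotically standard normal. The claim follows because the $d_i$ are iid and $p\to\infty$.
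\end{proof}

\section{Proof of Theorem \ref{thm:B}: polynomial growth}\label{sec:poly}

Put $\omega=\sigma_{np}/\sqrt N=(1+\sqrt\phi)^{4/3}p^{-2/3}$. An \emph{admissible energy} is a sequence
\[
E=\tau+1/\tau+(s+o(1))\,\omega,\qquad\text{with }\tau\ge1\text{ and }s\in\mathbb R\text{ fixed}.
\]
Set $\mathcal A(E)=\#\{j:\xi_j>s\}$ if $\tau=1$, and $\mathcal A(E)=0$ if $\tau>1$. For a real $p\times n$ matrix $X$, let
\[
H=XX'-(\phi^{1/2}+\phi^{-1/2})I.
\]
Let $h_j$ be the eigenvalues of $H$, and put $\N(E)=\#\{j:h_j>E\}$. For $X=N^{-1/4}\Z$ we have $h_j=(\la_{(j)}-n-p)/\sqrt N$.

\begin{proposition}\label{prop:count}
Assume $(\mathrm T_c)$ and $\kappa_n=o(p^{1/3})$, and let $X=N^{-1/4}\Z$. For finitely many admissible energies $E_l$ with parameters $\tau_l$,
\[
\big(\N(E_l)-\#\{k:\theta_k>\tau_l\}\big)_l\cid(\mathcal A(E_l))_l,
\]
and the left side is asymptotically independent of $(\theta_k)$.
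\end{proposition}

This implies Theorem~\ref{thm:B}(1). Taking all $\tau_l=1$ gives \eqref{eq:joint} and the limit $e^{-c}F_1(s)$. For each $\tau>1$, the proposition says that whp $h_k>f(\tau)$ if and only if $\theta_k>\tau$. Also $h_k\ge h_{K_n+k}=2+o_\P(1)$. Since $\theta_k$ is tight, \eqref{eq:out} follows.

In this section we prove Proposition~\ref{prop:count} under (P).

\subsection{Resolvents}
Fix $\vep=1/100$ and $\eta=p^{-2/3-\vep}$. For bounded $E$, put $z=E+\mathrm i\eta$, $w=z+\phi^{1/2}+\phi^{-1/2}$ and
\[
G=(H-z)^{-1},\qquad \Lambda=\eta\im\tr G,\qquad
\mathcal H=\begin{pmatrix}-wI&X\\X'&-I\end{pmatrix},\qquad
\G=\mathcal H^{-1}=\begin{pmatrix}G&GX\\X'G&X'GX-I\end{pmatrix}.
\]
The last block equals $w(X'X-w)^{-1}$. We use $i$ for row indices, $t$ for column indices, and $a,b$ for either kind. Let $x_i=e_i$, and let $x_t$ be column $t$ of $X$. Up to the term $-I$, we have $\G_{ab}=x_a'Gx_b$. The spectral theorem gives
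\begin{equation}\label{eq:ward}
\eta\sum_i|\G_{ai}|^2=\im\G_{aa},\qquad |\im\G_{ab}|^2\le\im\G_{aa}\im\G_{bb}.
\end{equation}
If no $h_j$ lies within $\eta$ of $E$, it also gives
\begin{equation}\label{eq:real}
|\G_{ab}(E)-\G_{ab}(z)|^2\le2\im\G_{aa}(z)\im\G_{bb}(z).
\end{equation}
From $GXX'=I+wG$ we obtain
\[
\sum_t|x_a'Gx_t|^2\le|x_a'Gx_a|+|w|\eta^{-1}\im\G_{aa},\qquad \sum_t\im\G_{tt}=\im(w\tr G).
\]
Since $|w|\le C\phi^{-1/2}$, it follows that if all $|\G_{ab}|\le L$, then
\begin{equation}\label{eq:avg}
\frac1N\sum_{i,t}(|\G_{ai}|+|\G_{at}|)^2\le\frac{C_L}{p\eta},\qquad
\frac1N\sum_{i,t}(\im\G_{ii}+\im\G_{tt})\le\frac{C_L(1+\Lambda)}{p\eta}.
\end{equation}

\subsection{Bounded entries}

\begin{lemma}\label{lem:light}
Assume {\rm(P)}. Let $X=N^{-1/4}Y$, where the entries of $Y$ are iid, centered, of unit variance and uniformly bounded. Their law may depend on $n$. Then $(\N(E_l))_l\cid(\mathcal A(E_l))_l$ for admissible energies $E_l$. For each admissible $E$, whp no $h_j$ lies within $\eta$ of $E$, and
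\[
\Lambda\le p^{\vep/6},\qquad \max_{a,b}|\G_{ab}-m_a1_{\{a=b\}}|\le p^{-1/10},
\]
where $m_i=-1/(\tau+\sqrt\phi)$ and $m_t=-(\tau+\sqrt\phi)/\tau$.
\end{lemma}

\begin{proof}
The claims about eigenvalues follow from Theorem~\ref{thm:known}(1), since $\eta=o(\omega)$.

In the notation of Theorem~\ref{thm:known}(2), we have $|\zeta-\tau|\le Cp^{-1/3}$, $\im m^{[q]}\le Cp^{2/3}/q$ and $wm^{[n]}=-(\zeta+\sqrt\phi)/\zeta$. That theorem therefore gives the bound on $\Lambda$. It also gives the estimate for both diagonal blocks of $\G$, with error $p^{-1/4}$.

For the off-diagonal block, let $G^{(t)}$ be $G$ computed with column $t$ set to zero. The Sherman--Morrison formula gives
\[
\G_{it}=-\G_{tt}(G^{(t)}x_t)_i,\qquad G^{(t)}_{ii}=G_{ii}-\G_{it}^2/\G_{tt}.
\]
The vector $x_t$ is independent of $G^{(t)}$. By Hoeffding's inequality and \eqref{eq:ward}, whp
\[
|(G^{(t)}x_t)_i|^2\le(\log p)^2N^{-1/2}\eta^{-1}|G^{(t)}_{ii}|\qquad\text{for all }i,t.
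\]
As $|\G_{tt}|\asymp1$ and $\sqrt N\ge p$, we get $|\G_{it}|^2\le p^{-1/4}(1+|\G_{it}|^2)$, which suffices.
\end{proof}

\begin{lemma}\label{lem:plant}
Let $X$ be as in Lemma~\ref{lem:light}, and let $E$ be admissible. Fix $r$ and $\rho>0$. Form $X^0$ from $X$ by overwriting $r$ deterministic positions, in distinct rows and columns, with numbers $y_k$. Suppose the $y_k$ are bounded away from zero, $y_k^2\le1/\rho$ and $|y_k^2-\tau|\ge\rho$. Then whp
\[
\N^0(E)=\N(E)+\#\{k:y_k^2>\tau\},\qquad \Lambda^0\le p^{\vep/5},\qquad \max_{a,b}|\G^0_{ab}|\le L_0,
\]
where the superscript refers to $X^0$, and $L_0$ depends only on $\rho$ and $\tau$.
\end{lemma}

\begin{proof}
The matrix $H$ changes by rank at most $2r$, so $\Lambda$ changes by at most $4r$.

Write $\mathcal H^0=\mathcal H+UVU'$. Here $U$ selects the $2r$ indices involved, and $V$ is block diagonal with blocks $(y_k+o(1))\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$. By Lemma~\ref{lem:light} and \eqref{eq:real}, whp and both at $z$ and at $E$,
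\[
Q:=V^{-1}+U'\G U=\bigoplus_kQ_k+o(1),\qquad Q_k=\begin{pmatrix}m_i&1/y_k\\1/y_k&m_t\end{pmatrix},\qquad\det Q_k=\frac1\tau-\frac1{y_k^2}.
\]
The entries of $Q_k^{-1}$ are bounded in terms of $\rho$ and $\tau$ alone. The bound on $\G^0$ now follows from $\G^0=\G-\G UQ^{-1}U'\G$.

Let $n_\pm$ count positive and negative eigenvalues. The Schur complement of the block $-I$ in $\mathcal H(E)$ is $H-E$, so $n_+(\mathcal H(E))=\N(E)$. Taking the two Schur complements of $\left(\begin{smallmatrix}\mathcal H(E)&U\\U'&-V^{-1}\end{smallmatrix}\right)$ gives
\[
\N^0(E)+r=\N(E)+n_-(Q(E)).
\]
The diagonal of $Q_k$ is negative. So $n_-(Q_k)=2$ if $y_k^2>\tau$, and $n_-(Q_k)=1$ otherwise.
\end{proof}

\subsection{A comparison principle}
The function $\vartheta(u)=\frac12+\frac1\pi\big(\arctan u+\frac u{1+u^2}\big)$ increases from $0$ to $1$ and satisfies $|\vartheta(u)-1_{\{u>0\}}|\le C|u|^{-3}$. Define the smoothed counting function
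\[
\widetilde\N(E)=\sum_j\vartheta\Big(\frac{h_j-E}\eta\Big)=\frac1\pi\sum_j\arg(z-h_j)+\frac\eta\pi\re\tr G.
\]
Put $\eta'=p^{\vep/2}\eta$, so that $\eta'=o(\omega)$. Since $\Lambda=\sum_j(1+(h_j-E)^2/\eta^2)^{-1}$, we have
\begin{equation}\label{eq:sandwich}
\N(E+\eta')-Cp^{-\vep/2}\Lambda\le\widetilde\N(E)\le\N(E-\eta')+Cp^{-\vep/2}\Lambda.
\end{equation}

\begin{proposition}\label{prop:comp}
Assume {\rm(P)}. For every $L_0$ there is $\delta_0=\delta_0(L_0,C_0)>0$ with the following property.

Let $X^0$ and $X^1$ have the same deterministic entries on some set of positions, and iid entries with the laws of $x^0$ and $x^1$, respectively, elsewhere. Suppose that $x^0$ and $x^1$ are bounded by $\delta_0$, have the same first three moments, and have fourth moments at most $p^{1/4}/N$. Let $E_1,\dots,E_q$ be bounded energies at which $X^0$ whp satisfies $\max|\G_{ab}|\le L_0$ and $\Lambda\le p^{\vep/5}$.

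Then $X^1$ whp satisfies $\Lambda\le2p^{\vep/4}$ at these energies. Moreover, for every bounded smooth $\Phi$ with bounded derivatives, the expectations of $\Phi(\widetilde\N(E_1),\dots,\widetilde\N(E_q))$ for $X^0$ and for $X^1$ differ by $o(1)$.
\end{proposition}

\begin{proof}
\emph{Step 1: the cutoff.} Put
\[
\psi_{ab}=p^{\,|\G_{ab}|^2-L_0^2-2C_0-1},\qquad
\Psi=\sum_{l\le q}\Big(\sum_{a,b}\psi_{ab}+p^{-\vep/4}\Lambda\Big)(E_l).
\]
There are at most $4p^{2C_0}$ pairs $(a,b)$, so $\Psi(X^0)\to0$ in probability. On $\{\Psi\le2\}$, all $|\G_{ab}|$ are at most $L:=(L_0^2+2C_0+2)^{1/2}$.

Let $\chi:\mathbb R\to[0,1]$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
\[
F=\chi(\Psi)\,\Phi(\widetilde\N(E_1),\dots,\widetilde\N(E_q)).
\]
It suffices to show $\E F(X^1)-\E F(X^0)\to0$. Indeed, the case $\Phi=1$ then gives $\chi(\Psi(X^1))\to1$ in probability, and both claims follow.

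\emph{Step 2: interpolation.} For a position $(i,t)$, let $X[h]$ be $X$ with $h$ added to that entry, and let $\partial$ be the derivative in that entry. Put
\[
\bar F_{it}(X)=\sup_{|h|\le2\delta_0}|\partial^4F(X[h])|.
\]
For $u\in[0,1]$, let $X^u$ have iid random entries whose law is the mixture of the laws of $x^1$ and $x^0$ with weights $u$ and $1-u$. Then $\frac{d}{du}\E F(X^u)$ is the sum, over the random positions, of the change in $\E F(X^u)$ when that entry is resampled from $x^1$ instead of $x^0$. Expand $F$ to third order in that entry around $0$. The polynomial terms cancel, and we get
\[
\Big|\frac d{du}\E F(X^u)\Big|\le p^{1/4}\,\E\Big[\frac1N\sum_{i,t}\bar F_{it}(X^u)\Big].
\]
Since $1/4-1/3+4\vep<0$, it remains to prove that for large $p$ and \emph{every} real matrix $X$,
\begin{equation}\label{eq:key}
\frac1N\sum_{i,t}\bar F_{it}(X)\le p^{-1/3+4\vep}.
\end{equation}

\emph{Step 3: stability.} We suppress the index $l$. We may assume that some $\bar F_{it}(X)$ is nonzero. Then $X$ differs in one entry, by at most $2\delta_0$, from a matrix with $\Psi\le2$.

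For any position $(i,t)$, put $\Delta=e_ie_t'+e_te_i'$ and $g_a=|\G_{ai}|+|\G_{at}|$. The resolvent identity reads $\G[h]=\G-h\,\G\Delta\G[h]$. If all $|\G_{ab}|\le L'$ and $|h|L'\le1/4$, it gives
\[
|\G_{ab}[h]|\le2L',\qquad|\G_{ab}[h]-\G_{ab}|\le4|h|L'^2,\qquad g_a[h]\le2g_a.
\]
Choose $\delta_0$ so small that this applies with $L'=2L$ and $|h|\le2\delta_0$, and that $|\G_{ab}|^2$ then changes by at most $\vep$. Apply it twice. We find that $|\G_{ab}|\le4L$ at $X$ and at every $X[h]$, for all positions and all $|h|\le2\delta_0$. We also find
\begin{equation}\label{eq:stab}
\sum_{a,b}\psi_{ab}(X)\le2p^\vep,\qquad\psi_{ab}(X[h])\le p^\vep\psi_{ab}(X),\qquad\Lambda(X)\le2p^{\vep/4}+4.
\end{equation}
The last bound holds because changing one entry changes $H$ by rank at most two.

\emph{Step 4: derivatives.} Evaluate $g_a$ and $J_{it}=\im\G_{ii}+\im\G_{tt}$ at $X$. By \eqref{eq:ward},
\[
\eta\sum_{a\le p}g_a^2\le2J_{it},\qquad J_{it}[h]\le8J_{it}.
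\]
We have $\partial^k\G=(-1)^kk!\,\G(\Delta\G)^k$. So at $X[h]$, for $1\le k\le4$,
\[
|\partial^k\G_{ab}|\le Cg_ag_b,\qquad|\partial^k(\eta\tr G)|\le CJ_{it},\qquad|\partial^k\psi_{ab}|\le C(\log p)^4\psi_{ab}(X[h])\,g_ag_b.
\]
Next, $\partial\sum_j\arg(z-h_j)=2\im\G_{it}$. The further derivatives are imaginary parts of polynomials in $\G_{ii},\G_{it},\G_{tt}$ with real coefficients. By \eqref{eq:ward} they are all at most $CJ_{it}$ in modulus. Hence $|\partial^k\widetilde\N|\le CJ_{it}$.

The derivative $\partial^4F$ vanishes where $\Psi>2$. Where $\Psi\le2$, the derivatives of $\Psi$ and $\widetilde\N$ up to order four are $O((\log p)^4)$. Each term of $\partial^4F$ contains between one and four such derivatives. We use the precise bound for one of them and the crude bound for the others. With \eqref{eq:stab}, this gives
\[
\bar F_{it}(X)\le C(\log p)^{16}\sum_{l\le q}\Big(J_{it}+p^\vep\sum_{a,b}\psi_{ab}(X)\,g_ag_b\Big).
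\]
Now average over $(i,t)$, using \eqref{eq:avg}, \eqref{eq:stab} and $2g_ag_b\le g_a^2+g_b^2$. The result is at most $C(\log p)^{16}p^{2\vep}/(p\eta)$. Since $p\eta=p^{1/3-\vep}$, this proves \eqref{eq:key}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:count} under (P)}
Choose a small $\rho>0$. Let $L_0$ be the largest of the constants given by Lemma~\ref{lem:plant} for the $\tau_l$. Then fix a small $\delta\le\delta_0(L_0,C_0)/2$.

Condition on the positions and values of the entries with $|Z_{it}|>\delta N^{1/4}$. By \eqref{eq:tail1}, outside an event whose limiting probability is as small as we like (for small $\rho$), the following hold:
\begin{itemize}
\item there are boundedly many such entries, and they lie in distinct rows and columns;
\item $\theta_1\le1/(2\rho)$, and $|\theta_k-\tau_l|\ge2\rho$ for all $k,l$.
\end{itemize}
Consider any sequence of such configurations.

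The remaining entries are iid. By \eqref{eq:tail2}, they have mean $\bar m=O(N^{-3/4})$ and variance $\varsigma^2=1+O(N^{-1/2})$. Let $X^1_{it}=N^{-1/4}(Z_{it}-\bar m)/\varsigma$ for all $i,t$. The singular values of $\Z$ and of $\varsigma N^{1/4}X^1$ differ by $O(N^{-1/4})$. So passing from $N^{-1/4}\Z$ to $X^1$ shifts bounded energies by $O(1/p)=o(\omega)$, and it suffices to treat $X^1$.

The conditioned entries $y_k$ of $X^1$ satisfy $y_k^2=\theta_k+o(1)$. Its random entries $x^1$ satisfy
\[
|x^1|\le2\delta,\qquad N\E(x^1)^4\le C\kappa_n\le p^{1/4},\qquad\beta_3:=N^{3/4}\E(x^1)^3=O(1).
\]
Let the entries of $Y$ have the centered two-point law on $\frac12\big(\beta_3\pm(\beta_3^2+4)^{1/2}\big)$. This law has variance $1$ and third moment $\beta_3$. Form $X^0$ as in Lemma~\ref{lem:plant}.

Lemmas~\ref{lem:light} and \ref{lem:plant}, together with \eqref{eq:sandwich}, show that for $X^0$,
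\[
\widetilde\N(E_l\pm\eta')-\#\{k:\theta_k>\tau_l\}\cid\mathcal A(E_l),
\]
jointly in $l$ and in the sign. Proposition~\ref{prop:comp} transfers this to $X^1$, along with the bound on $\Lambda$. By \eqref{eq:sandwich}, for $X^1$,
\[
\widetilde\N(E_l+\eta')-o_\P(1)\le\N(E_l)\le\widetilde\N(E_l-\eta')+o_\P(1).
\]
This proves the required convergence conditionally on the large entries. Since $\rho$ and $\delta$ can be taken arbitrarily small, the asymptotic independence follows too.\qed

\section{Proof of Theorem \ref{thm:B}: slow growth}\label{sec:slow}

In this section we assume $(\mathrm T_c)$ and (S). We write $W_0=\off(W)$ for a GOE matrix $W$.

\subsection{Gaussian coupling}

\begin{lemma}\label{lem:couple}
Suppose $\kappa_n\le p$, and put $b=N^{1/4}p^{-5}$. On an enlarged probability space there are a copy $\hat\Z$ of $\Z$, with the same entries of modulus above $b$, and a matrix $W_0$ independent of $\hat\Z$, such that
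\[
\big\|N^{-1/2}(\Z\Z'-nI)-W_0-\diag(\hat d_1,\dots,\hat d_p)\big\|=O_\P(1/p).
\]
Here the $\hat d_i$ are the quantities $d_i$ computed from $\hat\Z$.
\end{lemma}

\begin{proof}
Let $B=(Z_{it}1_{\{|Z_{it}|>b\}})$. Form $\Z^*$ by resampling these entries from the law of $Z$ given $|Z|\le b$. Then $\Z^*$ has iid entries and is independent of $B$.

By \eqref{eq:tail1} and (S), $B$ has $O_\P(N^{o(1)})$ nonzero entries, and their maximum is $O_\P(N^{1/4})$. Whp they lie in distinct columns, and all entries of $\Z^*$ in these columns are at most $N^{1/8}$ in modulus. The entries of $\Z^*$ have mean $\bar m=O(N^{-3/4+o(1)})$ and variance $\varsigma^2=1+O(N^{-1/2+o(1)})$. So, with $\bar\Z=(Z^*_{it}-\bar m)$, the matrix $BB'$ is whp diagonal and
\[
\|\Z\Z'-\bar\Z\bar\Z'-BB'\|=O_\P(N^{3/8+o(1)})=o_\P(\sqrt N/p).
\]

The matrix $N^{-1/2}(\bar\Z\bar\Z'-n\varsigma^2I)$ is a sum of $n$ iid centered terms. The third moments of their Frobenius norms add up to at most
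\[
CnN^{-3/2}p^3b^2\kappa_n\le Cp^{-7}.
\]
By Theorem~\ref{thm:Yur}, this sum is within $O_\P(1/p)$ of a Gaussian matrix $\Xi$ with the same covariance, which we may take independent of $B$. The entries of $\Xi$ on and above the diagonal are uncorrelated, hence independent. Put
\[
W_0=\varsigma^{-2}\off(\Xi),\qquad \tilde d_i=\Xi_{ii}+N^{-1/2}\big((BB')_{ii}+n\varsigma^2-n\big).
\]
Then $W_0$ is independent of $(\tilde d,B)$, and the claimed estimate holds with $\tilde d$ in place of $\hat d$. In particular, $\max_i|d_i-\tilde d_i|=O_\P(1/p)$.

Finally, draw $\hat\Z$ from the conditional law of $\Z$ given $(\tilde d,B)$, conditionally independently of everything else. Then $\hat\Z$ is independent of $W_0$, it has the same large entries $B$, and $\max_i|\hat d_i-\tilde d_i|=O_\P(1/p)$.
\end{proof}

Both $1/p$ and $\sqrt\phi$ are $o(\omega)$. So when $\kappa_n\le p$, we may and do replace $H$ by $W_0+\diag(d_1,\dots,d_p)$, with $W_0$ independent of $\Z$.

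\subsection{Diagonal perturbations}
We use a Birman--Schwinger argument.

\begin{lemma}\label{lem:BS}
Let $R$ be a deterministic positive definite $p\times p$ matrix with all $R_{ii}\le2$. Let $A$ be diagonal, with iid centered entries of variance $v$. Then $\varrho=\|R^{1/2}AR^{1/2}\|$ satisfies
\[
\E\varrho^4\le16p\,\E A_{11}^4+12v^2\tr R^2,\qquad(1-\varrho)R^{-1}\le R^{-1}-A\le(1+\varrho)R^{-1}.
\]
\end{lemma}

\begin{proof}
We have $\varrho^4\le\tr(RA)^4$. The expectation of this trace is
\[
\E A_{11}^4\sum_iR_{ii}^4+v^2\sum_{i\ne j}\big(2R_{ii}R_{jj}R_{ij}^2+R_{ij}^4\big),
\]
and $|R_{ij}|\le2$. The second claim is immediate from the definition of $\varrho$.
\end{proof}

\begin{lemma}\label{lem:W0}
The variables $p^{2/3}(\la_{(j)}(W_0)-2)$ converge jointly to $(\xi_j)$. The top unit eigenvector $u$ of $W_0$ satisfies $\max_iu_i^2=o_\P(p^{-2/3})$.

Fix $M>0$, and put $E_0=2+Mp^{-2/3}$ and $R=(E_0-W_0)^{-1}$. On the event $\{\la_{(1)}(W_0)\le E_0-p^{-2/3}\}$,
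\[
\max_i|R_{ii}-1|=o_\P(1),\qquad \tr R^2=O_\P(p^{4/3}).
\]
\end{lemma}

\begin{proof}
Let $Y$ be a $p\times p^{20}$ matrix of random signs. By Theorem~\ref{thm:Yur}, its matrix $H$ can be coupled with $W_0$ to within $O_\P(p^{-2})$. So the conclusions of Lemma~\ref{lem:light} on $\N$, $\Lambda$ and $G$ hold for $W_0$, with $\phi=0$ and up to constant factors. This gives the first claim. The second follows from
\[
u_i^2\le|\la_{(1)}(W_0)-z|^2\eta^{-1}\im G_{ii}(z),\qquad z=2+\mathrm i\eta.
\]
The bound on $R_{ii}$ follows from \eqref{eq:real}. We also get the preliminary estimate $\tr R^2\le2\Lambda/\eta^2\le p^{4/3+3\vep}$ whp.

To remove the loss, apply Lemma~\ref{lem:BS} conditionally on $W_0$, with $A=\diag(W)$ and $v=2/p$. Then $\varrho=o_\P(1)$, so the eigenvalues of $E_0-W_0$ and $E_0-W$ agree up to factors $1+o_\P(1)$. Hence whp
\[
\tr R^2\le C_M\sum_j|\la_{(j)}(W)-2-\mathrm ip^{-2/3}|^{-2}.
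\]
The sum has expectation $O(p^{4/3})$ by Theorem~\ref{thm:GOE}(1).
\end{proof}

Now take $\delta=1/\log p$, and condition on the entries with $|Z_{it}|>\delta N^{1/4}$. By \eqref{eq:tail2}, whp there are $r\le(\log p)^6$ of them, and they lie in distinct rows $i_1,\dots,i_r$. Let $W_1$ be $W_0$ with these rows and columns deleted. Lemma~\ref{lem:W0} applies to $W_1$, since its normalization is off only by a factor $1+O(r/p)$.

The $d_i$ of the other rows are iid with mean $O((\log p)^3/p)=o(\omega)$, which we may ignore. Let $A$ be the diagonal matrix of their centered versions, and put $H_1=W_1+A$. By \eqref{eq:tail2},
\begin{equation}\label{eq:mom}
v:=\E A_{11}^2=\frac{(1+o(1))\kappa_n+O((\log p)^5)}p,\qquad\E A_{11}^4\le3v^2+o(1/p).
\end{equation}

\subsection{Proof of Proposition \ref{prop:count} under (S)}
Here $v=o(p^{-2/3})$. Choose $M$ large and work on the event in Lemma~\ref{lem:W0} for $W_1$. Its probability is close to one. Lemma~\ref{lem:BS} and \eqref{eq:mom} give $\varrho=o_\P(1)$. So, uniformly in $j$,
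\begin{equation}\label{eq:mult}
E_0-\la_{(j)}(H_1)=(1+o_\P(1))\big(E_0-\la_{(j)}(W_1)\big).
\end{equation}
Thus the counting function $\N_1$ of $H_1$ satisfies $(\N_1(E_l))_l\cid(\mathcal A(E_l))_l$, conditionally on the large entries.

We claim that for every admissible $E$,
\begin{equation}\label{eq:traces}
\tr(E-H_1)^{-2}=O_\P(p^{4/3}),\qquad p^{-1}\tr(E-H_1)^{-1}\stackrel{\P}{\to}1/\tau.
\end{equation}
For $\tau>1$ this follows from \eqref{eq:mult} and the semicircle law. For $\tau=1$, both statements hold at $E_0$ by \eqref{eq:mult} and Lemma~\ref{lem:W0}. The reciprocal of the distance from $E$ to the spectrum of $H_1$ is $O_\P(p^{2/3})$, so the first statement extends to $E$. The second then extends too: by the resolvent identity and Cauchy--Schwarz, the two normalized traces differ by $p^{-1}|E-E_0|\,O_\P(p^{4/3})=o_\P(1)$.

By Schur complementation, $\N(E)=\N_1(E)+n_+(Q)$, where $Q$ is the $r\times r$ matrix
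\[
Q_{kl}=(d_{i_k}-E)1_{\{k=l\}}+(W_0)_{i_ki_l}+g_k'(E-H_1)^{-1}g_l.
\]
The $g_k$ are independent centered Gaussian vectors with covariance $I/p$, and they are independent of $H_1$. Given $H_1$, the last term has mean $1_{\{k=l\}}p^{-1}\tr(E-H_1)^{-1}$ and variance $O_\P(p^{-2/3})$, by \eqref{eq:traces}. Also $\max_k|d_{i_k}-\theta_k|=o_\P(1)$, because $rv\to0$. Since $r\le(\log p)^6$, we conclude that
\[
\|Q-\diag(\theta_k-\tau)\|=o_\P(1).
\]
By \eqref{eq:tail1}, $\min_k|\theta_k-\tau|$ is bounded away from zero in probability. Hence $n_+(Q)=\#\{k:\theta_k>\tau\}$ whp.\qed

\subsection{Proof of Theorem \ref{thm:B}(2)}
Since $c_1p^{1/3}\le\kappa_n\le N^{o(1)}$, (S) holds. If $\liminf\kappa_n/p>0$, the claim follows from $\la_{(1)}\ge D_{(1)}$ and Lemma~\ref{lem:clt}.

So assume $\kappa_n=o(p)$. By \eqref{eq:mom}, we have $v\to0$, $v\ge(c_1+o(1))p^{-2/3}$ and $\E A_{11}^4=o(v)$. Let $u$ be the top unit eigenvector of $W_1$, and let $\nu$ be its eigenvalue. The vector $u$ is independent of $A$, and $\max_iu_i^2=o_\P(v)$ by Lemma~\ref{lem:W0}. Conditional means and variances give
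\[
u'Au=o_\P(v),\qquad|Au|^2=v+o_\P(v),\qquad u'A^3u=o_\P(v).
\]
The last bound uses $\E|A_{11}|^3\le(v\,\E A_{11}^4)^{1/2}$. Whp $\|W_1-\nu\|\le5$. So the vector $y=u+Au/5$, whose norm is $1+o_\P(1)$, satisfies
\[
y'(H_1-\nu)y\ge u'Au+\tfrac15|Au|^2+\tfrac1{25}u'A^3u=\big(\tfrac15+o_\P(1)\big)v.
\]
By interlacing, whp $h_1\ge\nu+c_1\omega/6$. Since $(\nu-2)/\omega\cid\xi_1$, the claim follows.\qed

\section{Proofs of Theorem \ref{thm:A}(2) and Corollary \ref{cor:TW}}\label{sec:rest}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
We may assume $a_N^4/N\to c\in[0,\infty]$.

\emph{The case $c=\infty$.} Apply Lemma~\ref{lem:jump} with $u=xa_N^2$. The number of rows with $D_i\ge n-1+xa_N^2/2$ is binomial, with mean at least $(c_0+o(1))x^{-\alpha/2}$. Taking $x$ small shows that $D_{(k)}-n$ is at least of order $a_N^2$ in probability. The claim follows from part (1) and $p\le\sqrt N=o(a_N^2)$.

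\emph{The case $c<\infty$.} Now $\alpha\ge4$ and $(\mathrm T_c)$ holds. Under (P), Lemma~\ref{lem:rows} with $u=\sqrt N$ gives $d_{(k)}=\theta_k+o_\P(1)$, and we apply \eqref{eq:out}. If $\liminf\kappa_n/p>0$, then $d_{(k)}\to\infty$ by Lemma~\ref{lem:clt}. Part (1) gives $\la_{(k)}-D_{(k)}=O_\P(\sqrt N)$, and the claim follows again.

There remains the case where (S) holds and $\kappa_n=o(p)$. By Lemma~\ref{lem:couple} and $\|\diag(W)\|=o_\P(1)$, it suffices to show
\[
\la_{(k)}(W+\diag(d))/f(d_{(k)})\stackrel{\P}{\to}1,
\]
where $W$ is independent of $d=(d_i)$. By Lemma~\ref{lem:clt}, the empirical distribution of the $d_i$ tends to the point mass at $0$. Conditioning on $d$ and passing to subsequences, we may take $d$ deterministic and decreasing, with $d_k\to a\in[0,\infty]$. The case $a=\infty$ follows from Weyl's inequality, so let $a<\infty$.

For the upper bound, delete the first $k-1$ rows and columns and use interlacing. As in Davidson and Szarek \cite{DS}, the Sudakov--Fernique inequality allows us to replace $u'Wu$ by $2g'u/\sqrt p$, with $g$ standard normal. For $y>a$ and large $n$, the expected top eigenvalue of the remaining matrix is therefore at most
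\[
\E\max_{|u|=1}\Big(\sum_{i\ge k}d_iu_i^2+\frac{2g'u}{\sqrt p}\Big)\le y+\frac1p\sum_{i\ge k}\frac1{y-d_i}\to y+\frac1y.
\]
Minimizing over $y$ and using Gaussian concentration gives $\la_{(k)}(W+\diag(d))\le f(a)+o_\P(1)$.

For the lower bound, fix $x>0$ and delete the $o(p)$ rows and columns with $d_i<-x$. What remains of $\diag(d)$ is at least $aP-xI$, where $P$ projects onto the first $k$ coordinates. Theorem~\ref{thm:GOE}(2) gives the lower bound $f(a)-x-o_\P(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:TW}]
Parts (1) and (2), and sufficiency in part (3), follow from Theorem~\ref{thm:B} with $c=0$.

For necessity in part (3), put $\bar F(u)=\P(Z^2>u)$ and suppose $\limsup u^2\bar F(u)>c_1>0$. We choose arbitrarily large $u$ with $u^2\bar F(u)\ge c_1/2$ as follows.
\begin{enumerate}
\item[(a)] If $u^{1+\beta/2}\bar F(u)$ is unbounded, take $u$ where it is at least $1$.
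\item[(b)] Otherwise, start from a large $u_0$ with $u_0^2\bar F(u_0)\ge c_1$. Take $u\ge u_0$ at which $u^{1+\beta/2}\bar F(u)$ is at least half of its supremum over $[u_0,\infty)$.
\end{enumerate}
Let $n$ be the first integer with $N\bar F(u)\ge c_1/1000$. Consecutive values of $N$ have ratio tending to one, so $N\bar F(u)\sim c_1/1000$ and $\sqrt N\le u/20$.

In case (a), $n=N^{1/(1+\beta)+o(1)}=o(u)$. In case (b), $\E(Z^2-u)_+\le4u\bar F(u)/\beta$. In both cases $n\E(Z^2-u)_+=o(u)$. Lemma~\ref{lem:jump} now shows that $\P(D_{(1)}\ge n-1+10\sqrt N)$ is bounded away from zero along these $n$. This contradicts \eqref{eq:TW}, because $\mu_{np}\le n+3\sqrt N$ and $\sigma_{np}=o(\sqrt N)$.
\end{proof}

\appendix
\section{Results quoted from the literature}

\begin{theorem}[{\cite[Corollary 2.7 and Remark 2.1]{BvH}}]\label{thm:BvH}
Let $X$ be a sum of independent centered $d_1\times d_2$ random matrices of norm at most $R$. Let $X_G$ be centered Gaussian with the same covariance. Put $d=d_1+d_2$, $\sigma^2=\|\E XX'\|\vee\|\E X'X\|$ and $\sigma_*^2=\sup_{|u|=|v|=1}\E|u^*Xv|^2$. Then
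\[
\E\|X\|\le\E\|X_G\|+C\big(\sigma_*\log^{1/2}d+R^{1/3}\sigma^{2/3}\log^{2/3}d+R\log d\big).
\]
\end{theorem}

\begin{theorem}\label{thm:known}
Let $X$ be as in Lemma~\ref{lem:light}, and assume {\rm(P)}.
\begin{enumerate}
\item {\rm(\cite[Theorem 8.3]{BKYY}, with \cite[Theorem 1.4]{RRV} for the Gaussian case.)} For fixed $k$, $((h_j-2)/\omega)_{j\le k}\cid(\xi_j)_{j\le k}$.
\item {\rm(\cite[Theorem 2.4]{BEKYY}, applied to $X$ and $X'$.)} Let $E$ be admissible, and write $z=\zeta+1/\zeta$ with $|\zeta|>1$. Put
\begin{align*}
R^{[p]}&=(XX'-w)^{-1},& m^{[p]}&=-1/(\zeta+\phi^{1/2}),\\
R^{[n]}&=(X'X-w)^{-1},& m^{[n]}&=-1/(\zeta+\phi^{-1/2}).
\end{align*}
For $q\in\{p,n\}$ and every $\gamma>0$, whp
\[
\max_{a,b}\big|R^{[q]}_{ab}-m^{[q]}1_{\{a=b\}}\big|\le p^\gamma\Big(\sqrt{\frac{\im m^{[q]}}{q\eta}}+\frac1{q\eta}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}[Yurinskii's coupling, {\cite[Chapter 10, Theorem 10]{Pol}}]\label{thm:Yur}
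Let $S$ be a sum of independent centered vectors $V_t\in\mathbb R^d$. For $x>0$, put $\beta=d\,x^{-3}\sum_t\E|V_t|^3$. On an enlarged probability space there is a centered Gaussian vector $S_G$, with the covariance of $S$, such that
\[
\P(|S-S_G|>3x)\le C\beta(1+|\log\beta|/d).
\]
\end{theorem}

\begin{theorem}\label{thm:GOE}
Let $W$ be a $p\times p$ GOE matrix.
\begin{enumerate}
\item {\rm(A special case of \cite[Theorem 1.1]{BMP}.)} For $z=2+\mathrm ip^{-2/3}$, we have $\E\im\tr(W-z)^{-1}\le Cp^{2/3}$.
\item {\rm(\cite[Theorem 2.1]{CDF}.)} If $P$ is a projection of fixed rank $k$ and $a\ge0$, then $\la_{(k)}(W+aP)\to f(a)$ in probability.
\end{enumerate}
\end{theorem}

\begin{thebibliography}{99}
\bibitem{ABP} {\sc Auffinger, A., Ben Arous, G., and P\'ech\'e, S.} Poisson convergence for the largest eigenvalues of heavy tailed random matrices. {\em Ann. Inst. Henri Poincar\'e Probab. Stat. 45} (2009), 589--610.

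\bibitem{BGT} {\sc Bingham, N.~H., Goldie, C.~M., and Teugels, J.~L.} {\em Regular Variation}. Cambridge University Press, 1987.

\bibitem{BBP} {\sc Biroli, G., Bouchaud, J.-P., and Potters, M.} On the top eigenvalue of heavy-tailed random matrices. {\em Europhys. Lett. 78} (2007), 10001.

\bibitem{BEKYY} {\sc Bloemendal, A., Erd\H os, L., Knowles, A., Yau, H.-T., and Yin, J.} Isotropic local laws for sample covariance and generalized Wigner matrices. {\em Electron. J. Probab. 19} (2014), no.~33.

\bibitem{BKYY} {\sc Bloemendal, A., Knowles, A., Yau, H.-T., and Yin, J.} On the principal components of sample covariance matrices. {\em Probab. Theory Related Fields 164} (2016), 459--552.

\bibitem{BMP} {\sc Bourgade, P., Mody, K., and Pain, M.} Optimal local law and central limit theorem for $\beta$-ensembles. {\em Comm. Math. Phys. 390} (2022), 1017--1079.

\bibitem{BvH} {\sc Brailovskaya, T., and van Handel, R.} Universality and sharp matrix concentration inequalities. {\em Geom. Funct. Anal. 34} (2024), 1734--1838.

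\bibitem{CDF} {\sc Capitaine, M., Donati-Martin, C., and F\'eral, D.} The largest eigenvalues of finite rank deformation of large Wigner matrices: convergence and nonuniversality of the fluctuations. {\em Ann. Probab. 37} (2009), 1--47.

\bibitem{Cha} {\sc Chatterjee, S.} A simple invariance theorem. arXiv:math/0508213 (2005).

\bibitem{CP} {\sc Chen, B.~B., and Pan, G.~M.} Convergence of the largest eigenvalue of normalized sample covariance matrices when $p$ and $n$ both tend to infinity with their ratio converging to zero. {\em Bernoulli 18} (2012), 1405--1420.

\bibitem{DS} {\sc Davidson, K.~R., and Szarek, S.~J.} Local operator theory, random matrices and Banach spaces. In {\em Handbook of the Geometry of Banach Spaces, Vol.~I}. North-Holland, 2001, pp.~317--366.

\bibitem{Dia} {\sc Diaconu, S.} More limiting distributions for eigenvalues of Wigner matrices. {\em Ann. Probab. 51} (2023), 774--804.

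\bibitem{DY} {\sc Ding, X., and Yang, F.} A necessary and sufficient condition for edge universality at the largest singular values of covariance matrices. {\em Ann. Appl. Probab. 28} (2018), 1679--1738.

\bibitem{ElK} {\sc El Karoui, N.} On the largest eigenvalue of Wishart matrices with identity covariance when $n$, $p$ and $p/n$ tend to infinity. arXiv:math/0309355 (2003).

\bibitem{EKYY} {\sc Erd\H os, L., Knowles, A., Yau, H.-T., and Yin, J.} Spectral statistics of Erd\H os--R\'enyi graphs II: eigenvalue spacing and the extreme eigenvalues. {\em Comm. Math. Phys. 314} (2012), 587--640.

\bibitem{Han} {\sc Han, Y.} Deformed Fr\'echet law for Wigner and sample covariance matrices with tail in crossover regime. arXiv:2402.05590 (2024).

\bibitem{HM} {\sc Heiny, J., and Mikosch, T.} Eigenvalues and eigenvectors of heavy-tailed sample covariance matrices with general growth rates: the iid case. {\em Stochastic Process. Appl. 127} (2017), 2179--2207. arXiv:1608.06977.

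\bibitem{Joh} {\sc Johnstone, I.~M.} On the distribution of the largest eigenvalue in principal components analysis. {\em Ann. Statist. 29} (2001), 295--327.

\bibitem{KY} {\sc Knowles, A., and Yin, J.} Anisotropic local laws for random matrices. {\em Probab. Theory Related Fields 169} (2017), 257--352.

\bibitem{LY} {\sc Lee, J.~O., and Yin, J.} A necessary and sufficient condition for edge universality of Wigner matrices. {\em Duke Math. J. 163} (2014), 117--173.

\bibitem{Pec} {\sc P\'ech\'e, S.} Universality results for the largest eigenvalues of some sample covariance matrix ensembles. {\em Probab. Theory Related Fields 143} (2009), 481--516.

\bibitem{Pol} {\sc Pollard, D.} {\em A User's Guide to Measure Theoretic Probability}. Cambridge University Press, 2002.

\bibitem{RRV} {\sc Ram\'irez, J.~A., Rider, B., and Vir\'ag, B.} Beta ensembles, stochastic Airy spectrum, and a diffusion. {\em J. Amer. Math. Soc. 24} (2011), 919--944.

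\bibitem{Sos} {\sc Soshnikov, A.} Poisson statistics for the largest eigenvalues in random matrix ensembles. In {\em Mathematical Physics of Quantum Mechanics}, Lecture Notes in Phys. 690. Springer, 2006, pp.~351--364.

\bibitem{TV} {\sc Tao, T., and Vu, V.} Random matrices: universality of local eigenvalue statistics up to the edge. {\em Comm. Math. Phys. 298} (2010), 549--572.
\end{thebibliography}
\end{document}
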